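\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Dhat}{\widehat{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\SL}{\operatorname{SL}}
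\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Heegner points and shifted convolution values]{Heegner points and transcendental values of modular shifted convolution Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertens and Ono showed that special values of symmetrized shifted convolution Dirichlet series are generated by a mixed mock modular form plus a quasimodular form. We determine the arithmetic nature of the quasimodular form for every newform $f$ of even weight at least $4$. Once the Petersson norm and one mock modular coefficient are removed, the values are algebraic if and only if an explicit sum of Heegner divisors vanishes in the modular Jacobian. At prime level the remaining constants are indexed by weight $2$ newforms $g$, and are transcendental exactly when $L'(g,1)\neq0$. For every $f$, the obstruction attached to $f(z)$ and $f(\ell z)$ is nonzero for a positive proportion of primes $\ell$. For these primes, infinitely many of the special values are transcendental.
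\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f(z)=\sum_{n\geq1}a(n)q^n$, where $q:=e^{2\pi iz}$ and $z=x+iy\in\HH$, be a normalized newform of even weight $k\geq4$ on $\Gamma_0(N)$. The critical values of Rankin-Selberg convolutions of such forms are well understood. Far less is known once the two sequences of coefficients are shifted against each other. Series of this kind go back to Selberg \cite{Selberg}, and their analytic theory was developed by Hoffstein and Hulse \cite{HH}. We consider the symmetrized version due to Mertens and Ono \cite{MO}. For positive integers $h$ and $M$ with $\gcd(M,N)=1$, let
\[
\Dhat_M(f,h;s):=\sum_{\substack{m,n\geq1\\ |m-Mn|=h}}a(m)a(n)\left|\frac1{m^{s}}-\frac1{(Mn)^{s}}\right|\qquad(s>k-1).
\]
In the notation of \cite{MO} this is $\Dhat(f,f_M,h;s)+\Dhat(f_M,f,h;s)$, where $f_M(z):=f(Mz)$. The special values and their generating function are
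\[
\Dhat_M(f,h):=\lim_{s\downarrow k-1}\Dhat_M(f,h;s),\qquad \L_M(f;z):=\sum_{h\geq1}\Dhat_M(f,h)q^h.
\]

Mertens and Ono proved that such a generating function is a mixed mock modular form plus a weight $2$ weakly holomorphic quasimodular form. The first summand involves two constants. One is
\[
\Omega_f:=\frac{(4\pi)^{k-1}\Vert f\Vert^2}{(k-2)!},\qquad\text{where}\quad \Vert f\Vert^2:=\int_{\Gamma_0(N)\backslash\HH}|f|^2y^{k-2}\,dx\,dy.
\]
The other is the coefficient $\alpha_f$ of $q$ in a mock modular form attached to $f$ (see Proposition~\ref{good}). To remove them, let $\calE_f:=\sum a(n)n^{1-k}q^n$, write $[\Xi]_M:=f(Mz)\Xi(z)+M^{1-k}f(z)\Xi(Mz)$, and put
\[
\L_M^*(f;z):=\Omega_f^{-1}\L_M(f;z)-\alpha_f[\calE_f]_M .
\]

Bringmann, Mertens, and Ono \cite{BMO} recorded the expectation that the special values are transcendental, and they asked for situations in which the generating function is nearly algebraic. For $\Delta=\sum\tau(n)q^n$, they observed that the two constants account for all of the irrationality. The quasimodular form has also been computed for some weight $2$ newforms of genus one level \cite{AM,Diamantis}.

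We show that in general the quasimodular form is a third source of transcendence, governed by rational points on modular Jacobians. For example, the quotient
\begin{equation}\label{quot}
\frac{\Dhat_\ell(\Delta,1)}{\Dhat_1(\Delta,1)}=\frac{\sum_{|m-\ell n|=1}\tau(m)\tau(n)\,|m^{-11}-(\ell n)^{-11}|}{\sum_{|m-n|=1}\tau(m)\tau(n)\,|m^{-11}-n^{-11}|}
\end{equation}
is algebraic for every prime $\ell\leq31$. It is transcendental for $\ell=37$, the smallest conductor of an elliptic curve of positive rank.

To state our results, let $L:=NM$ and $\K:=\Qb\cap\R$. For $q$-series we write $A\equiv B$ if $A-B$ has algebraic coefficients. Choose a finite set $\calN$ of positive integers $n$, with $\gcd(n,N)=1$ and $nM$ not a square, and numbers $c_n\in\K$ such that
\begin{equation}\label{proj}
\sum_{n\in\calN}c_nn^{1-k/2}T_n\quad\text{is the orthogonal projection of $S_k(\Gamma_0(N))$ onto $\C f$}
\end{equation}
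(see Lemma~\ref{projector}). For $d<0$, consider the positive definite integral binary quadratic forms $[A,B,C]$ of discriminant $d$ with $L\mid A$ and $B\equiv r\pmod{2L}$. The \emph{Heegner divisor} $Z(d,r)$ on $X_0(L)$ is the sum of their roots in $\HH$ modulo $\Gamma_0(L)$, each divided by the order of its stabilizer in $\Gamma_0(L)/\pm1$. With the Chebyshev polynomial $U_{k-2}(\cos\theta)=\sin((k-1)\theta)/\sin\theta$, let
\begin{equation}\label{Zdef}
Z_{f,M}:=\sum_{n\in\calN}c_n\sum_{t^2<4nM}U_{k-2}\Bigl(\frac{t}{2\sqrt{nM}}\Bigr)\sum_{\substack{r\bmod 2L\\ r\equiv t\bmod 2M}}Z(t^2-4nM,r).
\end{equation}
This is a $\K$-linear combination of the rational divisors $Z(d,r)+Z(d,-r)$. Subtracting its degree times the cusp $\infty$, we obtain a point
\[
P_{f,M}\in J_0(L)(\Q)\otimes\K .
\]
We shall see that it does not depend on the choices in \eqref{proj}.

\begin{theorem}\label{main}
The following are true.
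\begin{enumerate}
\item There is a cusp form $g\in S_2(\Gamma_0(L))$ with $\L_M^*(f;z)\equiv g$.
\item The series $\L_M^*(f;z)$ has algebraic coefficients if and only if $P_{f,M}=0$.
\item If $P_{f,M}\neq0$, then for every $\mu\in\C$ there are infinitely many $h$ with $\Dhat_M(f,h)\notin\mu\Qb$. In particular, infinitely many of the values $\Dhat_M(f,h)$ are transcendental.
\end{enumerate}
\end{theorem}

\begin{remark}
If $p^2\mid N$, then \cite{BMO} expresses the mixed mock modular part of $\L_1(f;z)$ through $p$-adic modular forms. Theorem~\ref{main} says that the remaining quasimodular part, divided by $\Omega_f$, has algebraic coefficients precisely when $P_{f,1}=0$.
\end{remark}

Now suppose that $L=p$ is prime, so that $(N,M)$ is $(p,1)$ or $(1,p)$. Let $g$ run over the newforms in $S_2(\Gamma_0(p))$ whose functional equation has sign $-1$. Each corresponds to a Jacobi cusp form $\phi_g$ of weight $2$ and index $p$, with coefficients $C_g(d,r)\in\K$. Let $c(f,g)\in\K$ be $\frac12M^{-k/2}$ times the sum \eqref{Zdef}, with $C_g(d,r)$ in place of $Z(d,r)$.

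\begin{theorem}\label{prime}
There are complex numbers $\zeta_g$, independent of $f$ and $k$, for which
\[
\L_M^*(f;z)\equiv\sum_g c(f,g)\,\zeta_g\,g(z).
\]
The number $\zeta_g$ is transcendental if and only if $L'(g,1)\neq0$. Moreover, for each $g$ there is an $f$ of level one with $c(f,g)\neq0$.
\end{theorem}

Thus shifted convolutions of level one forms detect which newforms of prime level have analytic rank one. Our last theorem shows that the transcendental case occurs for every $f$.

\begin{theorem}\label{density}
For every newform $f$ of even weight $k\geq4$, the primes $\ell$ with $P_{f,\ell}\neq0$ have positive lower density. For each of these primes, infinitely many of the values $\Dhat_\ell(f,h)$ are transcendental.
\end{theorem}

\noindent{\it Three remarks.}

\noindent(1) Theorem~\ref{prime} is modeled on the theorem of Bruinier and Ono \cite{BO} which relates central derivatives to coefficients of weight $1/2$ harmonic Maass forms. The use of differentials of the third kind comes from that paper and from Scholl \cite{Scholl}.

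\smallskip
\noindent(2) The $P_{f,M}$ are higher weight versions of the Chow-Heegner points introduced by S.~Zhang and studied by Darmon, Rotger, and Sols \cite{DRS}. Periods such as $c(f,g)$ are related to the central value of $L(\operatorname{Sym}^2f\otimes g,s)$ by work of Ichino \cite{Ichino} and Qiu \cite{Qiu}. We do not use these results.

\smallskip
\noindent(3) We do not prove that $\alpha_f$ or $\Omega_f$ is transcendental, nor that different $\zeta_g$ are independent. These questions fall under Grothendieck's period conjecture (cf.\ \cite{Fonseca}), on which OpenAI has recently announced very general results (see the accounts in \cite{Diaz,Li}). Our proofs are independent of that announcement. The issue here is to find which further periods occur, and to show that they do occur.

\medskip
The proof of Theorem~\ref{main} compares two solutions of a Poisson equation with source $y^k\re(f(z)\overline{f(Mz)})$. The first is a Poincar\'e series with logarithmic singularities along $Z_{f,M}$ (see Section~\ref{Poincare}). The second is smooth, and its derivative generates the special values (see Section~\ref{generating}). Their difference gives a canonical differential of the third kind, to which we apply W\"ustholz's theorem. For Theorem~\ref{density} we evaluate the smooth solution at CM points. If $P_{f,\ell}=0$, then an integrality argument bounds the result. On the other hand, the result is an unbounded Fourier series in the angle of a prime above $\ell$. Section~\ref{examples} treats \eqref{quot} and an example with $M=1$.

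\section{Harmonic Maass forms and differentials of the third kind}\label{background}

We write $\partial:=\partial/\partial z$ and $\square:=y^2(\partial_x^2+\partial_y^2)$. A harmonic Maass form of weight $2-k$ splits as $\calM^++\calM^-$. Here $\calM^+$ is a Laurent series in $q$, and $\calM^-$ is a series in the functions $\Gamma(k-1;4\pi ny)q^{-n}$, $n\geq1$, with coefficients of polynomial growth.

\begin{proposition}[{\cite[Proposition 5.1]{BOR}, \cite[Theorem 1.1]{GKO}}]\label{good}
There is a harmonic Maass form $\calM$ of weight $2-k$ on $\Gamma_0(N)$ which has an algebraic principal part at $\infty$, is bounded at the other cusps, and satisfies
\[
\frac{\partial\calM}{\partial\bar z}=-\frac{y^{k-2}\overline{f(z)}}{2i\Vert f\Vert^2}.
\]
If $\alpha_f$ is the coefficient of $q$ in $\calM^+$, then $\calM^+\equiv\alpha_f\calE_f$.
\end{proposition}

\begin{lemma}\label{projector}
Let $p_0\nmid L$ be a prime with $a(p_0)\neq0$. Then \eqref{proj} holds for some $\calN$ whose elements are prime to $L$ and divisible by $p_0$ exactly once.
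\end{lemma}

\begin{proof}
By strong multiplicity one, the projection onto $\C f$ is a $\K$-linear combination of the $T_m$ with $\gcd(m,p_0L)=1$. Multiply it by $T_{p_0}/a(p_0)$.
\end{proof}

Let $X:=X_0(L)$ and $J:=J_0(L)$. Let $D$ be a divisor of degree $0$ on $X(\Qb)$ with coefficients in $\K$. Its \emph{canonical differential} $\omega_D$ is the unique differential with simple poles, residue divisor $D$, and purely imaginary periods. There is also a differential over $\Qb$ with simple poles and residue divisor $D$. The difference of the two is $\lambda(D)\,dq/q$, for a well-defined class
\[
\lambda(D)\in S_2(\Gamma_0(L),\C)/S_2(\Gamma_0(L),\Qb).
\]
The map $\lambda$ is $\K$-linear, and it commutes with the Hecke operators prime to $L$. It vanishes on principal divisors, since $\omega_{\operatorname{div}u}=du/u$. We determine its kernel with the analytic subgroup theorem.

\begin{theorem}[W\"ustholz \cite{Wustholz}]\label{AST}
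Let $A$ be a commutative algebraic group over $\Qb$, and let $V\subset\Lie A$ be a subspace defined over $\Qb$. If $v\in V_\C$ and $\exp v\in A(\Qb)$, then there is a connected algebraic subgroup $B$ over $\Qb$ with $v\in\Lie B_\C\subset V_\C$.
\end{theorem}

For divisors with rational coefficients, the next statement is due to Waldschmidt and Scholl \cite{Scholl}.

\begin{proposition}\label{inject}
The map $\lambda$ is injective on $J(\Qb)\otimes\K$.
\end{proposition}

\begin{proof}
Suppose that $\omega:=\omega_D$ is defined over $\Qb$, and let $S$ be the support of $D$. Let $A$ be the generalized Jacobian of $X$ with modulus $S$. It is an extension of $J$ by a torus, its period lattice is $H_1(X\setminus S,\Z)$, and $\omega$ is a linear form on $\Lie A$. Denote complex conjugates by bars. The form $\omega\oplus\bar\omega$ on $\Lie(A\times\bar A)$ is defined over $\Qb$, and it vanishes at $(v,\bar v)$ for every period $v$. By Theorem~\ref{AST}, there is a connected subgroup $B\subset A\times\bar A$ whose Lie algebra contains all these vectors and is annihilated by $\omega\oplus\bar\omega$. Hence $\omega$ is the pullback of an invariant form on $C:=(A\times\bar A)/B$.

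Let $C_0$ be the largest abelian variety quotient of $C$. The maps from $A$ and $\bar A$ to $C_0$ factor through $J$ and $\bar J$. They give a linear and an antilinear map $\Lie J_\C\to\Lie C_{0,\C}$ whose sum vanishes on the period lattice of $J$. This lattice spans $\Lie J_\C$ over $\R$, so both maps vanish. Therefore $C_0=0$, and $C$ is a torus. It follows that $\omega=\sum b_i\,du_i/u_i$ with $b_i\in\Qb$ and $u_i\in\Qb(X)^\times$. Taking real parts of residues gives $D=\sum\re(b_i)\operatorname{div}u_i$.
\end{proof}

\section{Poincar\'e series}\label{Poincare}

\subsection{A series with singularities at Heegner points}

Let $\Sigma_n$ be the set of integral matrices $\sm abcd$ of determinant $n$ with $N\mid c$, taken modulo $\pm1$. The reproducing kernel of $S_k(\Gamma_0(N))$ and its Hecke translates (cf.\ \cite{Zagier}) turn \eqref{proj} into the absolutely convergent expansion
\begin{equation}\label{bergman}
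\frac{f(z)\overline{f(w)}}{\Vert f\Vert^2}=\frac{k-1}{4\pi}\sum_{n\in\calN}c_n\sum_{\delta\in\Sigma_n}\left(\frac{2i\sqrt n}{(cz+d)(\delta z-\bar w)}\right)^{k}.
\end{equation}
We invert the Laplacian term by term. For a real matrix $\gamma=\sm abcd$ of positive determinant, put
\[
u_\gamma(z):=\frac{(cz+d)(\gamma z-\bar z)}{2iy\sqrt{\det\gamma}}=\mu+iv(z),\qquad Q_\gamma(z):=\frac{cz^2+(d-a)z-b}{\sqrt{\det\gamma}}.
\]
The real part $\mu=(a+d)/(2\sqrt{\det\gamma})$ is constant. Direct calculation gives
\begin{equation}\label{uQ}
|u_\gamma|=\cosh\frac{\operatorname{dist}(z,\gamma z)}2,\qquad |u_\gamma|^2-1=\frac{|Q_\gamma|^2}{4y^2},\qquad \partial v=\frac{i\overline{Q_\gamma}}{4y^2}.
\end{equation}
For $\mu\neq\pm1$, define
\[
\varphi_\gamma(z):=\int_{|v(z)|}^\infty\frac{\im\bigl((\mu+i\nu)^{1-k}\bigr)}{\mu^2+\nu^2-1}\,d\nu .
\]
We have $\varphi_\gamma(\sigma z)=\varphi_{\sigma^{-1}\gamma\sigma}(z)$ for $\sigma\in\GL_2^+(\R)$. Also, $\varphi_\gamma$ is unchanged if $\gamma$ is replaced by $-\gamma$ or by its adjugate $\gamma'$.

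\begin{lemma}\label{local}
The function $\varphi_\gamma$ is smooth where $\gamma z\neq z$, and the following are true.
\begin{enumerate}
\item We have $2\partial\varphi_\gamma=-(u_\gamma^{1-k}-\bar u_\gamma^{1-k})/Q_\gamma$ and $\square\varphi_\gamma=(k-1)\re(u_\gamma^{-k})$.
\item We have $|\varphi_\gamma|\leq\frac{k-1}2\int_{|u_\gamma|^2}^\infty r^{-k/2}(r-1)^{-1}dr$.
\item Near a fixed point $z_0\in\HH$ of $\gamma$, we have $\varphi_\gamma=U_{k-2}(\mu)\log|z-z_0|+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand is odd in $\nu$. So $\varphi_\gamma$ is a smooth function of $v$ where $|u_\gamma|>1$, with derivative $-\im(u_\gamma^{1-k})/(|u_\gamma|^2-1)$. By \eqref{uQ}, we get $\partial\varphi_\gamma=-i\im(u_\gamma^{1-k})/Q_\gamma$. Applying $4y^2\partial/\partial\bar z$ completes (1). Claim (2) follows from $|\sin((k-1)\theta)|\leq(k-1)|\sin\theta|$. Near the point where $\mu^2+\nu^2=1$, the integrand is $-U_{k-2}(\mu)\nu/(\mu^2+\nu^2-1)+O(1)$. Together with \eqref{uQ}, this gives (3).
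\end{proof}

Let $\calR_n:=\sm100M\Sigma_n$. It consists of the integral matrices of determinant $nM$ with $L\mid c$ and $M\mid d$, and it is stable under conjugation by $\Gamma_0(L)$. Since $nM$ is not a square, its elements have $\mu\neq\pm1$. We define
\[
G:=\sum_{n\in\calN}c_n\sum_{\gamma\in\calR_n}\varphi_\gamma,\qquad \rho:=\frac{4\pi M^{k/2}}{\Vert f\Vert^2}\,y^k\re\bigl(f(z)\overline{f(Mz)}\bigr).
\]

\begin{proposition}\label{green}
The function $G$ is $\Gamma_0(L)$-invariant, and the following are true.
\begin{enumerate}
\item Outside finitely many points of $\Gamma_0(L)\backslash\HH$, we have $\square G=\rho$. Near a point of multiplicity $m$ in $Z_{f,M}$, with local parameter $t$, we have $G=m\log|t|+O(1)$.
\item For $\sigma\in\SL_2(\Z)$ and $y\to\infty$, we have $G(\sigma z)=O(y)$ and
\[
\frac1L\int_0^LG(\sigma z)\,dx=r_\sigma\log|q|+o(1).
\]
The number $r_\sigma$ lies in $\K$, and it depends only on the Galois orbit of the cusp $\sigma\infty$.
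\end{enumerate}
\end{proposition}

\begin{proof}
(1) Locally, apart from finitely many terms, the series and its derivatives are majorized by the convergent series $\sum|u_\gamma|^{-k}$. Thus $\square G=\rho$ follows from Lemma~\ref{local} and \eqref{bergman} with $w=Mz$. An elliptic $\gamma\in\calR_n$, normalized by $c>0$, is the same as a trace $t$ together with a positive definite form $[c,d-a,-b]$ of discriminant $t^2-4nM$, subject to $L\mid c$ and $d-a\equiv-t\pmod{2M}$. As $U_{k-2}$ is even, Lemma~\ref{local}~(3) yields the divisor \eqref{Zdef}.

(2) We sum over $\gamma\in\sigma^{-1}\calR_n\sigma$. For $c\neq0$, summing first over left translates bounds the contribution by $O\bigl(y^{1-k/2}\sum(\im\gamma z)^{k/2}\bigr)=O(y^{2-k})$. For $c=0$ and fixed $a,d>0$, we have $\mu>1$ and $v=((d-a)x-b)/(2y\sqrt{ad})$. The entry $b$ runs over a union of classes modulo $L$, of density $\varrho$ say. These terms contribute $O(y)$, and their mean over $x$ is
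\[
2\varrho y\sqrt{ad}\int_\R\frac{\nu\im\bigl((\mu+i\nu)^{1-k}\bigr)}{\nu^2+\mu^2-1}\,d\nu=-2\pi y\,\frac{\varrho\,(ad)^{k/2}}{\max(a,d)^{k-1}},
\]
by the residue at $\nu=-i\sqrt{\mu^2-1}$. Finally, $\varrho$ depends only on the double coset of $\sigma$ under the upper triangular subgroup of $\GL_2(\Z/L\Z)$, and conjugate cusps lie in the same double coset.
\end{proof}

\subsection{Petersson's series}

To compute $\partial G$, we use a series of the type introduced by Petersson \cite{Petersson}. Let
\[
\varpi(z,w):=\frac1{z-w}\left(\frac{w-\bar w}{z-\bar w}\right)^{k-1},\qquad \calP(z,w):=\frac1{2\pi i}\sum_{n\in\calN}c_n\sum_{\delta\in\Sigma_n}\frac{n^{k/2}}{(cz+d)^k}\,\varpi(\delta z,w).
\]
This converges like \eqref{bergman}. It has weight $k$ in $z$ and weight $2-k$ in $w$ for $\Gamma_0(N)$. We also need
\[
\Psi(z,w):=\prod\bigl(j(w)-j(\delta z)\bigr)\in\Z[j(z),j(w)].
\]
The product is over the distinct functions $j(\delta z)$, where $\delta$ is integral with $\det\delta\in\calN$.

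\begin{lemma}\label{kernel}
Let $\calK(z,w):=\calP(z,w)+f(z)\calM(w)$. Then $\calK(z,Mz)$ and $\calK(Mz,z)$ are weight $2$ meromorphic modular forms on $\Gamma_0(L)$ with algebraic coefficients.
\end{lemma}

\begin{proof}
We have $\partial\varpi/\partial\bar w=-(k-1)(w-\bar w)^{k-2}(z-\bar w)^{-k}$. By \eqref{bergman} and Proposition~\ref{good}, $\calK$ is therefore meromorphic in $w$. For fixed $z$, the function $\calP$ is bounded as $w$ tends to any cusp. Indeed, after moving the cusp to $\infty$, the left translates of $\delta$ contribute $O(|cz+d|^{-k})$. Consequently $\calK(z,\cdot)$ has the following polar parts.
\begin{itemize}
\item At $w=\delta z$ the pole is at most simple. For generic $z$, its residue is a fixed algebraic multiple of $(2\pi i)^{-1}(cz+d)^{-k}$.
\item At $\infty$ the polar part is $f(z)$ times that of $\calM^+$. There is none at the other cusps.
\end{itemize}
It follows that $\Psi(z,w)\calK(z,w)=\sum_iA_i(z)B_i(w)$ with $A_i$ holomorphic. Here the $B_i$ are a basis, with algebraic coefficients, of the weight $2-k$ weakly holomorphic forms on $\Gamma_0(N)$ with suitably bounded pole orders.

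For $z$ outside a discrete set, the zeros of $\Psi(z,\cdot)$ are simple. Prescribing the residues at these zeros and the polar parts at the cusps gives a finite linear system for the $A_i(z)$. Its solution is unique, since there is no nonzero holomorphic form of negative weight. Let $j':=q\,dj/dq$. Take the $A_i/(j')^{k/2}$ as unknowns, and divide each equation by a suitable power of $j'$. The factor $2\pi i$ in the residues cancels against the one in $\partial\Psi/\partial w$. Hence all coefficients of the system are modular functions for congruence subgroups with algebraic Fourier coefficients. By Cramer's rule, so are the unknowns. Since no $nM$ is a square, neither $\Psi(z,Mz)$ nor $\Psi(Mz,z)$ vanishes identically, and the lemma follows.
\end{proof}

\begin{proposition}\label{dG}
We have that
\[
\frac{1}{\pi i}\,\partial G=M^{1-k/2}\calK(z,Mz)+M^{k/2}\calK(Mz,z)-M^{k/2}[\calM]_M .
\]
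\end{proposition}

\begin{proof}
We have $u_{\gamma'}=\bar u_\gamma$ and $Q_{\gamma'}=-Q_\gamma$. Also,
\[
-\frac{u_\gamma^{1-k}}{Q_\gamma}=\frac{(\det\gamma)^{k/2}}{(cz+d)^k}\,\varpi(\gamma z,z).
\]
By Lemma~\ref{local}~(1), $2\partial\varphi_\gamma$ is the sum of this expression for $\gamma=\sm100M\delta$ and for $\gamma'=\delta'\sm M001$. Summing over $\delta$ gives $\frac1{\pi i}\partial G=M^{1-k/2}\calP(z,Mz)+M^{k/2}\calP(Mz,z)$.
\end{proof}

\section{The generating function of the special values}\label{generating}

Let $\kappa$ be the mean value of $\rho$ on $\Gamma_0(L)\backslash\HH$. As $0$ is isolated in the spectrum of $\square$, there is a unique square-integrable function $\Phi$ of mean zero with
\[
\square\Phi=\rho-\kappa .
\]
It is real and smooth. Since $\rho$ decays exponentially at the cusps, separation of variables shows that $\Phi(\sigma z)-\kappa\log y$ tends to a constant for each $\sigma\in\SL_2(\Z)$. The error and its derivatives decay exponentially.

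If a periodic function has the expansion $\sum_hA_h(y)q^h$ for large $y$, we define its \emph{holomorphic part} $(\,\cdot\,)^{\hol}$ to be $\sum_hA_h(\infty)q^h$, provided these limits exist.

\begin{proposition}\label{dPhi}
The limits $\Dhat_M(f,h)$ exist, and $\bigl(\frac1{\pi i}\partial\Phi\bigr)^{\hol}=-M^{k/2}\Omega_f^{-1}\L_M(f;z)$.
\end{proposition}

\begin{proof}
Write $\Phi=\sum\Phi_h(y)e^{2\pi ihx}$ and $2i\partial\Phi=\sum A_h(y)q^h$. Since $\partial\Phi\to0$, we have $A_h(\infty)=0$ for $h\leq0$. Fix $h>0$. With $a(t):=0$ for $t\notin\Z$, let
\[
b(n):=a(n+h)a(n/M)+a((n+h)/M)a(n),\qquad C:=2\pi M^{k/2}/\Vert f\Vert^2 .
\]
Then $\sum|b(n)|n^{-s}$ converges for $s>k$. The equation for $\Phi$ and the definition of $A_h$ give
\begin{equation}\label{Ah}
A_h'(y)=Cy^{k-2}\sum_{n\geq1}b(n)e^{-4\pi ny},\qquad A_h(y)e^{-4\pi hy}=\bigl(\Phi_h(y)e^{-2\pi hy}\bigr)'.
\end{equation}
Because $\rho$ is bounded, we have $A_h=O(1/y)$ and $\Phi_h=O(\log(1/y))$ as $y\to0$. For $\varepsilon>0$, integration by parts and unfolding show that
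\begin{equation}\label{unfold}
\int_0^\infty A_h(y)e^{-4\pi hy}y^\varepsilon\,dy=-\varepsilon\,\langle\Phi,Y_{1+\varepsilon}\rangle,\qquad Y_s:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(L)}(\im\gamma z)^se^{2\pi ih\gamma z}.
\end{equation}
Selberg's series $Y_s$ has mean zero and satisfies $(\square-s(s-1))Y_s=-4\pi hsY_{s+1}$. It therefore stays bounded in $L^2$ as $s\downarrow1$, and \eqref{unfold} tends to $0$. By \eqref{Ah}, this means that
\[
\frac{A_h(\infty)}{4\pi h}=C\lim_{\varepsilon\downarrow0}\sum_{n\geq1}b(n)I_n(\varepsilon),\qquad I_n(\varepsilon):=\int_0^\infty t^{k-2}e^{-4\pi nt}\int_0^te^{-4\pi hy}y^\varepsilon\,dy\,dt .
\]
The difference
\[
I_n(\varepsilon)-\frac{\Gamma(k-1+\varepsilon)}{(1+\varepsilon)h(4\pi)^{k+\varepsilon}}\Bigl(n^{1-k-\varepsilon}-(n+h)^{1-k-\varepsilon}\Bigr)
\]
is $O(n^{-k-1})$ uniformly for $0\leq\varepsilon\leq1$, because the leading terms agree. It vanishes at $\varepsilon=0$. Dominated convergence now shows that $\Dhat_M(f,h)$ exists and that $A_h(\infty)=2\pi M^{k/2}\Omega_f^{-1}\Dhat_M(f,h)$.
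\end{proof}

Let $\Lambda(z)$ be the average of $\log(ey|\eta(ez)|^4)$ over the divisors $e$ of $L$ with $\gcd(e,L/e)=1$. It is invariant under $\Gamma_0(L)$ and the Atkin-Lehner involutions, and $\square\Lambda=-1$. By Proposition~\ref{green}, the real function
\begin{equation}\label{Hdef}
H:=G-\Phi+\kappa\Lambda
\end{equation}
is harmonic on $X_0(L)$ apart from logarithmic singularities. Hence $2\partial H\,dz$ is the canonical differential of a real divisor $D$ of degree $0$, and $D-Z_{f,M}$ is supported at the cusps.

At each cusp, $\kappa\Lambda$ contributes a positive rational multiple of $\kappa$ to $D$. Since $\deg D=0$, we find that $\kappa\in\K$. So $D$ has coefficients in $\K$. By Proposition~\ref{green}~(2), conjugate points have the same multiplicity in $D$. By the Manin-Drinfeld theorem, the class of $D$ is $P_{f,M}$.

\begin{theorem}\label{exact}
Write $\omega_D=\psi\,dq/q$. There is a weight $2$ meromorphic modular form $F$ on $\Gamma_0(L)$ with algebraic coefficients such that
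\[
\Omega_f^{-1}\L_M(f;z)=[\calM^+]_M+M^{-k/2}\Bigl(\psi-\frac\kappa6E_2\Bigr)+F .
\]
\end{theorem}

\begin{proof}
Take holomorphic parts in $\psi=\frac1{\pi i}\partial H$, using Lemma~\ref{kernel} and Propositions~\ref{dG} and~\ref{dPhi}. The holomorphic part of $[\calM]_M$ is $[\calM^+]_M$. That of $\frac1{\pi i}\partial\Lambda$ is the average of the $\frac e6E_2(ez)$, and each $eE_2(ez)-E_2(z)$ is modular.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{prime}}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{exact} and Proposition~\ref{good} give
\begin{equation}\label{key}
\L_M^*(f;z)\equiv M^{-k/2}\lambda(P_{f,M}).
\end{equation}
This proves (1). With Proposition~\ref{inject}, it also proves (2) and the independence of $P_{f,M}$ from the choices in \eqref{proj}.

For (3), write $\Omega_f^{-1}\L_M=R+\alpha_f[\calE_f]_M+g$. Here $R$ has algebraic coefficients, and the cusp form $g$ does not. Suppose that all but finitely many coefficients of this series lie in one line $\mu\Qb$. Let $\chi:\C\to\Qb$ be any $\Qb$-linear map with $\chi(\mu)=0$, and apply it to the coefficients. Then
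\[
\chi(1)R+\chi(\alpha_f)[\calE_f]_M+\chi(g)
\]
is a polynomial in $q$, and $\chi(g)$ is again a cusp form. Put $\Xi:=\chi(1)(\calM^+-\alpha_f\calE_f)+\chi(\alpha_f)\calE_f$. By Theorem~\ref{exact}, $[\Xi]_M$ is the sum of a polynomial in $q$, a multiple of $E_2$, and a meromorphic modular form.

Let $\sigma\in\Gamma_0(L)$. We have
\[
[\Xi]_M|_2(\sigma-1)=f(Mz)p_\sigma(z)+f(z)\tilde p_\sigma(z),
\]
where $p_\sigma:=\Xi|_{2-k}(\sigma-1)$ and $\tilde p_\sigma$ are polynomials, which are equal if $M=1$. By the previous paragraph, this function continues holomorphically across all real points but one. It tends to $0$ as $z$ approaches any rational number vertically, so it vanishes identically. For $M>1$ the quotient $f(Mz)/f(z)$ is not a rational function, and so $p_\sigma=0$ in all cases.

The period cocycles of $\calE_f$ and $\calM^+$ are nonzero multiples of the Eichler-Shimura cocycles of $f$ and $\bar f$. These are linearly independent on $\Gamma_0(L)$, so $\chi(1)=\chi(\alpha_f)=0$. The cusp form $\chi(g)$ is now a polynomial in $q$. It vanishes at all roots of unity, and hence it is zero. As $\chi$ was arbitrary, $1$ and all coefficients of $g$ lie in $\mu\Qb$. Then $g$ has algebraic coefficients, which is a contradiction.
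\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
We use the theorem of Gross, Kohnen, and Zagier \cite{GKZ}, extended to all discriminants by Borcherds \cite{Borcherds} (see also \cite[Section 7]{BO}). It provides points $y_g$ in the $g$-eigenspaces of $J_0(p)(\Q)\otimes\K$ with two properties. First, the class of $Z(d,r)+Z(d,-r)$, minus its degree times $\infty$, is $\sum_gC_g(d,r)y_g$. Second, $y_g\neq0$ if and only if $L'(g,1)\neq0$. The first property gives
\[
M^{-k/2}P_{f,M}=\sum_gc(f,g)y_g .
\]
By Hecke equivariance and multiplicity one, $\lambda(y_g)$ is the class of $\zeta_gg$ for some $\zeta_g\in\C$. Proposition~\ref{inject} shows that $\zeta_g$ is algebraic if and only if $y_g=0$. The first two claims now follow from \eqref{key}.

By \cite[Theorem 3.1]{EZ}, for each even $k\geq2$ the series
\[
\sum_{n\geq1}(np)^{k/2-1}\sum_{t^2<4np}U_{k-2}\Bigl(\frac t{2\sqrt{np}}\Bigr)C_g(t^2-4np,t)\,q^n
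\]
is a cusp form of weight $k$ and level one. These forms determine $\phi_g$, so one of them is nonzero. By \eqref{proj}, its component along an eigenform $f$ is $2p^{k-1}c(f,g)f$. This proves the last claim.
\end{proof}

\section{Proof of Theorem \ref{density}}

Fix an imaginary quadratic field of discriminant $d_0<-4$ in which all primes dividing $N$ split, and let $\calO$ be its ring of integers. The twist of $f$ by the associated character has level $Nd_0^2$, so it differs from $f$. Hence there is an inert prime $p_0$ with $a(p_0)\neq0$. We fix $\calN$ and the $c_n$ by applying Lemma~\ref{projector} with $M=1$. Then no element of $\calN$ is a norm from $\calO$.

Let $\calS$ be the set of primes $\ell\nmid d_0N\prod_{n\in\calN}n$ which are norms of elements $\sqrt\ell\,e^{i\theta_\ell}\in\calO$. It has positive density. We take $M=\ell\in\calS$, always with the same $\calN$ and $c_n$. Implied constants in this section do not depend on $\ell$.

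Let $\calZ_L\subset X_0(L)$ be the set of points $(E,E[\mathfrak n])$ with $\operatorname{End}E=\calO$ and $\calO/\mathfrak n\cong\Z/L\Z$. It is stable under the Galois group and the Atkin-Lehner involutions, and $\calZ_{N\ell}\to\calZ_N$ is two-to-one. We study
\[
S(\ell):=-\frac12\sum_{z\in\calZ_{N\ell}}\Phi(z).
\]
In view of Theorem~\ref{main}~(3), Theorem~\ref{density} follows from Propositions~\ref{bounded} and~\ref{unbounded} below.

\begin{lemma}\label{constants}
Let $\kappa_0:=\lim_{y\to\infty}(\Phi-\kappa\log y)$. Then $\kappa\ll\ell^{-1/2}$ and $\kappa_0\ll\ell^{-1/2}\log\ell$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the constant Fourier coefficient of $\rho$. The Rankin-Selberg integral $R_M(s):=\int_0^\infty\rho_0(y)y^{s-2}dy$ has at most a simple pole at $s=1$, with residue $\kappa$. The relation $a(\ell n)=a(\ell)a(n)-\ell^{k-1}a(n/\ell)$ gives
\begin{equation}\label{RS}
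R_\ell(s)=\frac{a(\ell)\ell^{1-k/2}}{\ell^s+1}\,R_1(s).
\end{equation}
Next, $\Phi_0(y)=\kappa\log y+\kappa_0+\int_y^\infty(t-y)\rho_0(t)t^{-2}dt$. So, as $s\downarrow1$ with $\ell$ fixed,
\[
\int_0^1\Phi_0(y)y^{s-2}dy=-\frac\kappa{(s-1)^2}+\frac{\kappa_0}{s-1}+\frac{R_\ell(s)}{s(s-1)}+O_\ell(1).
\]
The left side is the inner product of $\Phi$ with a truncated Eisenstein series. That series, multiplied by $s-1$, converges boundedly to a constant. Since $\Phi$ has mean zero, the left side is $o(1/(s-1))$. Hence $-\kappa_0$ is the derivative of $(s-1)R_\ell(s)/s$ at $s=1$. Both claims now follow from \eqref{RS} and Deligne's bound.
\end{proof}

\begin{proposition}\label{bounded}
If $\ell\in\calS$ and $P_{f,\ell}=0$, then $S(\ell)=O(1)$.
\end{proposition}

\begin{proof}
We bound the other terms in \eqref{Hdef}. Let $z\in\calZ_{N\ell}$. Since the primes above $\ell$ are principal, $\ell z$ is $\SL_2(\Z)$-equivalent to $z$. No integral matrix $\delta$ with determinant in $\calN$ fixes $z$. Therefore Lemma~\ref{local}~(2) bounds $|G(z)|$ by a convergent series in the distances $\operatorname{dist}(\delta z,z)$, which depends only on $j(z)$. Also $\Lambda(z)=O(1)$, because every $ez$ has complex multiplication by $\calO$. It remains to bound $\sum_zH(z)$.

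Since $\varphi_{\gamma'}=\varphi_\gamma$, we have
\[
\sum_{\gamma\in\calR_n}\varphi_\gamma=\frac12\sum_\gamma\bigl(1+\mathbf 1_{\ell\mid\operatorname{tr}\gamma}\bigr)\varphi_\gamma ,
\]
where the right side runs over all integral $\gamma$, modulo $\pm1$, with determinant $n\ell$ and $L\mid c$. Thus $G$, and with it $D$, is invariant under the Atkin-Lehner involutions.

Let $V$ be the group of principal divisors which are supported on the support of $D$ and are invariant under these involutions and the Galois group. By hypothesis, $D\in V\otimes\R$. Each $D'\in V$ is the divisor of a unique $u_{D'}\in\Q(X_0(L))$ with leading coefficient $1$ at $\infty$. We extend $D'\mapsto\log|u_{D'}|$ linearly to $V\otimes\R$. Comparing expansions at $\infty$ by means of Proposition~\ref{green}~(2) and Lemma~\ref{constants}, we get
\[
H=\log|u_D|-\kappa_0+\tfrac12\kappa\log L=\log|u_D|+O(1).
\]

Let $\Vert D'\Vert$ be the largest absolute value of a multiplicity of the pullback of $D'$ to $\HH$. At most $3\sigma_1(n)$ elements $\delta\in\Sigma_n$ satisfy $\delta z_0=\ell z_0$ for a given $z_0$, so $\Vert D\Vert=O(1)$. Let $A:=\prod_{z\in\calZ_1}\Psi(z,z)$. This is a nonzero integer whose factors are algebraic integers. It suffices to prove that
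\begin{equation}\label{ineq}
\Bigl|\sum_{z\in\calZ_{N\ell}}\log|u_{D'}(z)|\Bigr|\leq 2\,|\calZ_N|\,\Vert D'\Vert\log|A|\qquad(D'\in V\otimes\R).
\end{equation}
By homogeneity and continuity, we may assume that $D'\in V$. Put $u:=u_{D'}$ and $m:=\Vert D'\Vert$.

The function $u_0(z):=\Psi(z,\ell z)$ vanishes at each point of $\HH$ in the support of $D$. Its $q$-expansion is integral with leading coefficient $\pm1$, since $j(\ell z)$ and $j(\delta z)$ have different pole orders. The two functions $u_0^mu^{\pm1}$ are holomorphic on $\HH$, so their rational $q$-expansions have bounded denominators. Their leading coefficients are $\pm1$, and their product is integral. By Gauss's lemma, both are integral.

We now apply the $q$-expansion principle for the smooth model of $Y_1(L)$ over $\Z$ which classifies embeddings $\mu_L\hookrightarrow E$ (see \cite[Section 12.3]{DI}). It shows that $u_0^mu^{\pm1}$ is integral at a finite place $\mathfrak p$ of $\Qb$ at every point $(E,C)$ with good reduction and with $C\cong\mu_L$ over the valuation ring of $\mathfrak p$. Each $z\in\calZ_{N\ell}$ has an Atkin-Lehner translate $z'$ of this kind. This is clear if $\mathfrak p\nmid L$. If $\mathfrak p$ lies above $p\mid L$, then $E$ is ordinary and the $p$-part of $E[\mathfrak n]$ is multiplicative or \'etale. The involution at $p$ exchanges these two cases.

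The involutions fix $D'$, so $u(z')=\pm u(z)$. We obtain
\[
|\operatorname{ord}_{\mathfrak p}u(z)|\leq m\operatorname{ord}_{\mathfrak p}u_0(z')\leq m\operatorname{ord}_{\mathfrak p}A
\]
for every $\mathfrak p$. Since $\prod_zu(z)$ is a nonzero rational number, \eqref{ineq} follows.
\end{proof}

\begin{proposition}\label{unbounded}
For every $C>0$, the primes $\ell\in\calS$ with $S(\ell)>C$ have positive lower density.
\end{proposition}

\begin{proof}
Let $\mathsf A_r$ be the operator which averages over hyperbolic circles of radius $r$. We write $\rho=\rho^{(M)}$ to indicate $M$, and we put $S_r(\ell):=\frac12\sum_{z\in\calZ_{N\ell}}\mathsf A_r\rho^{(\ell)}(z)$.

\smallskip
\noindent\emph{Step 1: expansion at CM points.} Let $z_0\in\HH$ represent a point of $\calZ_{N\ell}$. The point has an endomorphism of degree $\ell$ which kills its level $\ell$ structure and preserves its level $N$ structure. So $z_0$ is fixed by some $\gamma\in\Gamma_0(N)\sm\ell001$. Up to sign, the eigenvalues of $\gamma$ are $\sqrt\ell\,e^{\pm i\theta_\ell}$, and $f|_k\gamma=\ell^{k/2}f(\ell z)$.

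Expand $f$ in the functions $(z-z_0)^{m-k/2}(z-\bar z_0)^{-m-k/2}$ for $m\geq k/2$. They are orthogonal on circles about $z_0$, and $\gamma$ multiplies them by $e^{\pm2im\theta_\ell}$. Hence
\begin{equation}\label{Sr}
S_r(\ell)=\sum_{m\geq k/2}\beta_m(r)\cos(2m\theta_\ell),\qquad\beta_m(r)=d_m\frac{\tanh(r/2)^{2m-k}}{\cosh(r/2)^{2k}},
\end{equation}
with $d_m\geq0$ independent of $\ell$. Moreover, $\sum_m\beta_m(r)=\sum_{z\in\calZ_N}\mathsf A_r\rho^{(1)}(z)$ is bounded. In particular $d_m\ll m^k$. So for $r\leq4\log X$, the terms with $m>X^5$ contribute $O(X^{-10})$.

\smallskip
\noindent\emph{Step 2: the spectral gap.} Selberg's bound $\lambda_1\geq3/16$ \cite{Selberg} shows that $\mathsf A_r$ has norm $O(e^{-r/4})$ on $L^2$-functions of mean zero. The unit disc about $z\in\calZ_L$ maps to $X_0(L)$ with bounded multiplicity. The local elliptic estimate therefore gives
\begin{equation}\label{mix}
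\mathsf A_rF(z)\ll e^{-r/4}\bigl(\Vert F\Vert_2+\Vert\square F\Vert_2\bigr)
\end{equation}
for $F$ of mean zero. Taking $M=1$, we see that $\sum_m\beta_m(r)$ has a positive limit as $r\to\infty$.

The function $y^{k/2}f$ and its normalized Maass derivative are bounded, so $\rho^{(\ell)}$ and $\square\rho^{(\ell)}$ are bounded independently of $\ell$. The norms in \eqref{mix} are thus $O(\sqrt\ell)$ for $F=\rho^{(\ell)}-\kappa$ and for $F=\Phi$. Let $X/2<\ell\leq X$ and $R:=4\log X$. With Lemma~\ref{constants}, we conclude that
\begin{equation}\label{small}
S_R(\ell)\ll X^{-1/2},\qquad \mathsf A_R\Phi(z)\ll X^{-1/2}.
\end{equation}
Integrating the radial Laplacian gives
\[
\mathsf A_R\Phi-\Phi=\int_0^R(\mathsf A_r\rho^{(\ell)}-\kappa)\,w_R(r)\,dr,\qquad w_R(r):=\sinh r\int_r^R\frac{dt}{\sinh t}\in[0,1].
\]
Therefore
\begin{equation}\label{Sseries}
S(\ell)=\sum_mB_m(R)\cos(2m\theta_\ell)+O(X^{-1/2}\log X),\qquad B_m(R):=\int_0^R\beta_m(r)w_R(r)\,dr .
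\end{equation}
The $B_m(R)$ are nonnegative and increase with $R$, and $\sum_mB_m(R)\ll\log X$. Since $w_\infty(r)\to1$, we have $\sum_mB_m(\infty)=\infty$.

\smallskip
\noindent\emph{Step 3: averaging over $\ell$.} Let $\E_X$ denote the mean over $\ell\in\calS\cap(X/2,X]$. The character $(\xi)\mapsto(\xi/\bar\xi)^m$ of the principal ideals of $\calO$ extends to unramified Hecke characters. By Coleman's theorem \cite{Coleman}, for $m\neq0$ their $L$-functions have no zeros in
\[
\re s\geq1-c(\log T)^{-2/3}(\log\log T)^{-1/3},\qquad T:=e^e+|m|+|\im s|,
\]
where $c>0$ depends only on $\calO$. Truncate the explicit formula at height $\exp((\log X)^{1/4})$ and average over the extensions. This gives
\begin{equation}\label{angles}
\E_X\cos(2m\theta_\ell)\ll(\log X)^{-4}\qquad(1\leq m\leq X^6).
\end{equation}

By \eqref{Sr} and \eqref{angles}, we have $\E_XS_R(\ell)^2=\frac12\sum_m\beta_m(R)^2+O(R^{-4})$. Then \eqref{small} yields $\bigl(\sum_m\beta_m(R)^2\bigr)^{1/2}\ll R^{-2}$ for all large $R$. By Minkowski's inequality, $\sum_mB_m(\infty)^2<\infty$. Now \eqref{Sseries} and \eqref{angles} give
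\begin{equation}\label{second}
\E_XS(\ell)^2\ll1 .
\end{equation}

Finally, let $W(\theta):=1+2\sum_{1\leq m<m_0}(1-m/m_0)\cos(2m\theta)$ be the Fej\'er kernel, so that $0\leq W\leq m_0$. As $X\to\infty$, we have $\E_XW(\theta_\ell)\to1$ and
\[
\E_X\bigl(W(\theta_\ell)S(\ell)\bigr)\longrightarrow\sum_{m<m_0}\Bigl(1-\frac m{m_0}\Bigr)B_m(\infty).
\]
Fix $m_0$ so large that this limit exceeds $C+2$. Then $\E_X\bigl(W(\theta_\ell)(S(\ell)-C)\bigr)\geq1$ for all large $X$. By the Cauchy-Schwarz inequality and \eqref{second}, the proportion of $\ell\in\calS\cap(X/2,X]$ with $S(\ell)>C$ is $\gg m_0^{-2}$.
\end{proof}

\section{Examples}\label{examples}

Let $f=\Delta$ and let $M=\ell$ be prime. We may take $\calN=\{1\}$ and $c_1=1$. Since $[\calE_\Delta]_\ell=O(q^{\ell+1})$, the constant $\alpha_\Delta$ plays no role for $h\leq\ell$. The identity for $\Delta$ in the introduction of \cite{BMO} gives $\Dhat_1(\Delta,1)=-\frac{131040}{691}\Omega_\Delta$.

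If $\ell\leq31$ or $\ell\in\{41,47,59,71\}$, then there is no weight $2$ newform of level $\ell$ with sign $-1$. By Theorem~\ref{prime}, the quotient \eqref{quot} is algebraic.

For $\ell=37$ there is one such newform,
\[
g=q-2q^2-3q^3+2q^4-2q^5+6q^6-q^7+6q^9+\cdots .
\]
It belongs to the curve $y^2+y=x^3-x$, and $L'(g,1)\neq0$. Its Jacobi form is the theta block $\phi_g=\eta^{-6}\vartheta_1^3\vartheta_2^3\vartheta_3^2\vartheta_4\vartheta_5$ of \cite{GSZ}, where
\[
\vartheta_a:=q^{1/8}(\xi^{a/2}-\xi^{-a/2})\prod_{n\geq1}(1-q^n)(1-q^n\xi^a)(1-q^n\xi^{-a}).
\]
The coefficient of $q$ in $\phi_g$ is
\[
\sum_tC_g(t^2-148,t)\,\xi^t=\prod_{a=1,1,1,2,2,2,3,3,4,5}(\xi^{a/2}-\xi^{-a/2})=1440(\log\xi)^{10}+\cdots .
\]
Thus $\sum_tC_g(t^2-148,t)t^m$ vanishes for $m<10$ and equals $1440\cdot10!$ for $m=10$. It follows that $c(\Delta,g)=720\cdot10!/37^{11}\neq0$. By Theorem~\ref{prime}, for $h\leq37$ the quotient $\Dhat_{37}(\Delta,h)/\Dhat_1(\Delta,1)$ is algebraic exactly when the $h$th coefficient of $g$ vanishes. This happens for
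\[
h=8,\ 17,\ 19,\ 24,\ 34,
\]
and the other thirty-two quotients are transcendental.

The same constant $\zeta_g$ occurs for $M=1$, which is the case considered in \cite{BMO}. The space $S_4(\Gamma_0(37))$ is spanned by newforms, so $\frac12T_2$ is a $\K$-linear combination of the projections \eqref{proj}. The points $P_{f,1}$ do not depend on how these projections are written. Hence the class of the sum \eqref{Zdef} with $\calN=\{2\}$ and $c_2=1$ is the same combination of the $P_{f,1}$. The theta block gives $C_g(-4,12)=1$ and $C_g(-7,17)=-1$, while $-8$ is not a square modulo $37$. As $U_2(t/(2\sqrt2))=t^2/2-1$, this class is
\[
\bigl(2C_g(-4,12)-C_g(-7,17)\bigr)y_g=3y_g\neq0 .
\]
So there is a weight $4$ newform $f$ of level $37$ for which $\L_1^*(f;z)$ does not have algebraic coefficients. For this form, infinitely many of the values $\Dhat(f,f,h;3)$ of \cite{BMO} are transcendental.

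\end{document}
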